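\documentclass[12pt]{amsart}

\newcommand{\RP}{{\bf RP}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title[On $r$-neighborly embeddings]{On $r$-neighborly embeddings: separated and colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Any compact connected $k$-dimensional manifold has a topological embedding into
$\R^{2kr+1}$ such that any $r$ of its points, no two of which are closer than a
prescribed $\e>0$, form the contact set of a supporting hyperplane. For
$k=2,4,8,\ldots$ and all $r$ this dimension is the least possible. Using
colliding points, we also raise to $2r-1$ the coefficient of $k$ in Vassiliev's
estimate for stably $r$-neighborly embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth manifold $M$ of dimension $k\ge 1$ and an embedding
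$I:M\to\R^N$.

\medskip
{\sc Definition.} A finite set $X\subset M$ is {\it exposed} if for some affine
function $\ell$ on $\R^N$ the function $\ell\circ I$ is non-negative and has
zero set $X$. The embedding is $r$-{\it neighborly} if all $r$-element sets are
exposed.
\medskip

Let $\delta(M,r)$ be the least $N$ for which a smooth $r$-neighborly embedding
exists, and $\delta(k,r)$ its greatest value over connected $k$-dimensional $M$.
M.~Perles asked how large the dimension of such an embedding must be, see
\cite{KW}, \cite{LR}, \cite{V}. Kalai and Wigderson \cite{KW} constructed
$r$-neighborly $k$-manifolds in dimension $2r(r-1)k$. For $k$ a power of 2,
Vassiliev \cite{V} proved that an embedding of $\R^k$ which stays
$r$-neighborly under small perturbations satisfies
\begin{equation}
\label{vas} N\ge 2kr-(k-1)d(r),
\end{equation}
where $d(r)$ is the sum of the binary digits of $r$. For $\RP^k$ and $r\le k$ he
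obtained $N\ge 2kr-\binom r2$.

Each of these two proofs tests only a compact family of configurations, in which
the points stay apart. We find the exact answer to Perles' problem for such
configurations.

\medskip
{\sc Definition.} Let $M$ be compact, possibly with boundary, and fix a
Riemannian metric on it. A set is $\e$-{\it separated} if all distances between
its points are at least $\e$. Denote by $\sigma(M,r)$ the least $N$ such that for
every $\e>0$ some topological embedding $M\to\R^N$ exposes all non-empty
$\e$-separated sets of at most $r$ points. Denote by $\sigma(k,r)$ the greatest
of these numbers over compact connected $k$-dimensional $M$.
\medskip

The intersection of two exposed sets is exposed, hence
$\sigma(M,r)\le\delta(M,r)$.

\medskip
{\sc Theorem 1.} {\it For any $r$ and any compact connected $k$-dimensional $M$
we have $\sigma(M,r)\le 2kr+1$. If $\partial M\ne\emptyset$, then
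$\sigma(M,r)\le 2kr$.}
\medskip

{\sc Theorem 2.} {\it Let $k=2^j\ge2$. For any $r$, the first estimate of
Theorem 1 is attained by the connected sum of $r$ copies of $\RP^k$, and the
second by the complement of an open ball in this sum. Thus
\begin{equation}
\label{main} \delta(k,r)\ge\sigma(k,r)=2kr+1 .
\end{equation}
For arbitrary $k$ we have $\sigma(k,r)\ge(2k+1-d(k))r$.}
\medskip

We will see in \S\,3 that for $k=2^j$ the right-hand side of (\ref{vas}) is also
a lower bound for $\sigma(M,r)$. So in these dimensions
$\sigma(M,r)=2kr+O(\log r)$ for {\it every} compact connected $M$.

Next we allow the points to collide.

\medskip
{\sc Definition.} $\Delta(M,r)$ is the least $N$ for which the $r$-neighborly
embeddings have an interior point in $C^\infty(M,\R^N)$ with the Whitney
topology.
\medskip

In \cite{V} the $C^2$-topology is used. This is a stronger requirement, see the
Remark in \S\,4.3.

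\medskip
{\sc Theorem 3.} {\it If $r\ge2$ and $k=2^j\ge 2r-3$, then for any
$k$-dimensional $M$}
\begin{equation}
\label{stab} \Delta(M,r)\ge(2r-1)k+1-\binom{r-1}{2}.
\end{equation}

If $r$ is not a power of 2 and $k$ is large, this exceeds (\ref{vas}) by about
$(d(r)-1)k$. For $r=3$ it gives $5k$ in place of $4k+2$.

In the related problem of complex interpolation, collisions remove the digit sum
with no assumption of stability. A map to $\C^N$ is $m$-{\it regular} if the
images of any $m$ distinct points are linearly independent.

\medskip
{\sc Theorem 4.} {\it If a ball in $\C^n$ has a holomorphic $m$-regular map to
$\C^N$, then $N\ge n(m-1)+1$.}
\medskip

For continuous maps, the estimates of \cite{BCLZ} involve the sum of the digits
of $m$ in a prime base. Theorem 4 is sharp if $n\le2$ or $m\le9$, by the
constructions of \cite{BJJM}.

The number $\delta(k,r)$ itself is not determined here: the embeddings of
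Theorem 1 depend on $\e$ and are not smooth. Nor do we prove an upper estimate
matching Theorem 3.

\section{Two geometric lemmas}

{\sc Convention and notation.} Homology and cohomology are taken modulo 2. For a
vector bundle $\xi$, we write $w(\xi)$ for its total Stiefel--Whitney class and
$\bar w(\xi)$ for the inverse class, see \cite{MS}. $B(M,m)$ is the space of
$m$-element subsets of $M$, and $\psi$ is the bundle over it whose fibre at $X$
consists of the real functions on $X$.
\medskip

The first lemma is a version of a result of Gillman, Matveev and Rolfsen
\cite{GMR}. We include a proof.

\medskip
{\sc Lemma 1.} {\it Let $W$ be a $k$-dimensional manifold without boundary,
carrying a smooth function $t$ with no critical points. Then any compact set
$A\subset W$ embeds into $Q\times\R$ for some compact polyhedron $Q$ of
dimension at most $k-1$.}
\medskip

{\it Proof.} Take a vector field on $W$ along which $t$ has derivative 1. Choose
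$h>0$ such that its flow is defined near $A$ for all times in $[-h,h]$. Put
$$H_i=t^{-1}(ih),\qquad A_i=A\cap t^{-1}[ih,(i+1)h].$$
Only finitely many consecutive indices $i$ are needed. Let $B_i\subset H_i$ be
the projection of $A_i$ along the flow. The time $h$ map $g_i$ is a
diffeomorphism of a neighborhood of $B_i$ in $H_i$ onto an open subset of
$H_{i+1}$.

We give the manifolds $H_i$ piecewise linear structures, one after another, by
smooth triangulations. By the relative form of Whitehead's triangulation theorem
(see \cite{Mu}, \S\,10), such a structure given near a compact set extends to
the whole manifold after the neighborhood is shrunk. So we can make $g_i$
piecewise linear on a compact polyhedral neighborhood $R_i$ of $B_i$.

Glue the polyhedra $T_i=R_i\cup g_{i-1}(R_{i-1})\subset H_i$ into a chain by the
maps $g_i:R_i\to T_{i+1}$. The result is a compact polyhedron $Q$ of dimension
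at most $k-1$, in which each $T_i$ is embedded. The projections
$A_i\to B_i\subset Q$ agree on the sets $A_i\cap A_{i+1}$, so they define a
continuous map $p:A\to Q$. This map is injective on each level set of $t$ in
$A$. Hence $(p,t)$ is an embedding. \quad $\Box$

\medskip
{\sc Lemma 2.} {\it Let $M$ be compact, connected and $k$-dimensional, and
$\e>0$. For some $n$ there is a continuous injection
$\lambda=(\lambda_0,\ldots,\lambda_n):M\to\R^{n+1}$ with $\lambda_i\ge0$ and
$\sum\lambda_i=1$, such that the sets $S(x)=\{i:\lambda_i(x)>0\}$ have the
following properties:

a) $S(x)\sm\{0\}$ is a union of at most $k$ blocks, each of the form $\{i\}$ or
$\{i,i+1\}$;

b) if $S(x)$ meets $S(y)$, then the distance between $x$ and $y$ is less than
$\e/2$;

c) if $\partial M\neq\emptyset$, then $\lambda_0\equiv0$.}
\medskip

{\it Proof.} If $M$ is closed, put $\hat M=M$, take a closed ball $D\subset M$
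of diameter less than $\e/6$, and put $A=M\sm\mathrm{int}\,D$. Otherwise let
$\hat M$ be the double of $M$, take a closed ball $D\subset\hat M\sm M$, and put
$A=M$. Since $\hat M$ is connected, a diffeomorphism moves all critical points
of a Morse function on $\hat M$ into the interior of $D$. By Lemma 1, we may
therefore regard $A$ as a subset of $Q\times[0,1]$, where $\dim Q\le k-1$.

Triangulate $Q$ and $[0,1]$, and subdivide the resulting prisms in the standard
way, without new vertices. Number the vertices by $1,\ldots,n$, one vertical
column after another, and upwards in each column. A prism meets at most $k$
columns, each in two consecutive vertices. Hence the barycentric coordinates
$\lambda_1,\ldots,\lambda_n$ satisfy a) on $A$. Put $\lambda_0=0$ on $A$. Since
$A$ is compact, for fine enough triangulations any two points $x,y\in A$ with
$S(x)\cap S(y)\ne\emptyset$ are at distance less than $\e/6$ in $M$. This
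finishes the proof if $\partial M\ne\emptyset$.

If $M$ is closed, write the points of $D$ as $sy$, where $y\in\partial D$ and
$s\in[0,1]$, and put
$$\lambda(sy)=(1-s)(1,0,\ldots,0)+s\lambda(y).$$
The extended map is injective and satisfies a). Two points sharing the index 0
both lie in $D$. A point with an index $i\ne0$ is at distance less than $\e/6$
from a point of $A$ with the same index. This gives b). \quad $\Box$

\section{The general lower estimates}

For separated points we combine Radon's argument with the method of Cohen and
Handel \cite{CH}.

\medskip
{\sc Lemma 3.} {\it If $M$ is compact and $\bar w_l(\psi)\ne0$ in the cohomology
of $B(M,2r+1)$, then $\sigma(M,r)\ge 2r+l$.}
\medskip

{\it Proof.} This class is non-zero on some compact set $C\subset B(M,2r+1)$.
For small $\e$ all members of $C$ are $\e$-separated. Let $I:M\to\R^N$ expose
all non-empty $\e$-separated sets of at most $r$ points.

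Suppose that the images of the points of some $X\in C$ are affinely dependent.
Then $X$ has two disjoint subsets whose images have intersecting convex hulls.
One of these subsets has at most $r$ points, so it is exposed. The exposing
function is zero on one hull and positive on the other, a contradiction.

Hence $c\mapsto\sum_{x\in X}c(x)(1,I(x))$ embeds $\psi|_C$ into the trivial
bundle of rank $N+1$. The complementary bundle has rank $N-2r$ and total class
$\bar w(\psi)$, so $N-2r\ge l$. \quad $\Box$

\medskip
{\sc Example.} Chisholm \cite{Ch} proved that for $k=2^j$ the class
$\bar w_{(k-1)(m-d(m))}(\psi)$ is non-zero on $B(\R^k,m)$. Taking $m=2r+1$, we
get $\sigma(M,r)\ge2kr-(k-1)d(r)$ for any compact $k$-dimensional $M$.
\medskip

For colliding points, a Grassmann manifold takes the place of the configuration
space. Put $a=r-1$ and suppose that $1\le a\le k$. Let $G$ be the manifold of
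$a$-dimensional subspaces $L\subset\R^k$; the letter $L$ also denotes its
tautological bundle. For a smooth function $f$ defined near $0\in\R^k$, put
$$J_Lf=\bigl(f(0),\ df(0),\ d^2f(0)|_{L\times\R^k},\
d^3f(0)|_{L\times L\times L}\bigr).$$
The possible values of $J_Lf$ form the fibre $E_L$ of a vector bundle
$$E\simeq\R^{k+1}\oplus S^2L\oplus(L\otimes L^\perp)\oplus S^3L$$
over $G$.

\medskip
{\sc Lemma 4.} {\it If $\bar w_l(E)\neq0$, then
$\Delta(M,r)\ge\mathrm{rank}\,E+l$ for any $k$-dimensional $M$.}
\medskip

{\it Proof.} Let $I:M\to\R^N$ be an interior point of the set of $r$-neighborly
embeddings. After a small perturbation, the images of some points
$y_0,\ldots,y_N\in M$ are affinely independent. Denote by $\nu(f)$ the mean of
the values $f(y_i)$. Choose local coordinates centered at an interior point $0$
of $M$, different from all $y_i$. Let $V$ be the $(N+1)$-dimensional space of
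affine functions on $\R^N$. We first prove the following claim.

\smallskip
$(*)$ {\it For any smooth $r$-neighborly embedding $I':M\to\R^N$ and any
$L\in G$, there is a non-zero $\ell\in V$ such that $f=\ell\circ I'$ is
non-negative and $J_Lf=0$.}
\smallskip

Take a basis $e_1,\ldots,e_a$ of $L$. For small $t>0$, let $\ell_t\in V$ be a
function of norm 1 exposing the set $\{0,te_1,\ldots,te_a\}$. Let $\ell$ be a
limit point of $\ell_t$ as $t\to0$. Then $f\ge0$, $f(0)=0$ and $df(0)=0$. The
differential of $\ell_t\circ I'$ vanishes at both $0$ and $te_i$, so in the limit
$d^2f(0)(e_i,\cdot)=0$. The non-negative function $f|_L$ thus has zero 2-jet,
and so its cubic term is zero too. This proves $(*)$.

Note that if $I'$ coincides with $I$ at the points $y_i$, then the function $f$
in $(*)$ has $\nu(f)>0$.

Now we show that for every $L$ the linear map
\begin{equation}
\label{onto} V\to E_L\oplus\R,\qquad
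\ell\mapsto\bigl(J_L(\ell\circ I),\ \nu(\ell\circ I)\bigr),
\end{equation}
is onto. By $(*)$ its image contains $0\oplus\R$. So if it is not onto, there is
a non-zero linear form $\varphi$ on $E_L$ with $\varphi(J_L(\ell\circ I))=0$ for
all $\ell\in V$. In particular $\varphi(J_L1)=0$. Hence we can find a smooth
function $g$, supported near $0$ and vanishing at $0$ and at all $y_i$, with
$\varphi(J_Lg)=1$. For small $\eta>0$ the embedding
$$I'=I+\eta\, g\cdot(\nu(I)-I(0))$$
is still $r$-neighborly. Any function $f=\ell\circ I'$ satisfies
$$\varphi(J_Lf)=\eta\,(\nu(f)-f(0)).$$
For the function given by $(*)$, the left side is zero and the right side is
positive, a contradiction.

So the kernels of the maps (\ref{onto}) form a bundle over $G$ of rank
$N-\mathrm{rank}\,E$. Its total class is $\bar w(E)$, and the lemma follows.
\quad $\Box$

\section{Proof of main theorems}

\subsection{Proof of Theorem 1.}

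Put $N=2kr+1$ if $M$ is closed, and $N=2kr$ otherwise. Given $\e$, take
$\lambda$ from Lemma 2. Let $\gamma(t)=(t,t^2,\ldots,t^N)$ be the moment curve
and $|\cdot|$ the Euclidean norm. For a small $\eta>0$, to be chosen below, put
\begin{equation}
\label{emb}
I(x)=\frac{\sum_{i=0}^n\lambda_i(x)\gamma(i)+\eta|\lambda(x)|^2\gamma(n+1)}
{1+\eta|\lambda(x)|^2}.
\end{equation}
Affine functions $\ell$ on $\R^N$ correspond to polynomials $P=\ell\circ\gamma$
of degree at most $N$, and $\ell(I(x))$ is a positive multiple of
$$f_P(x)=\sum_{i=0}^n\lambda_i(x)P(i)+\eta|\lambda(x)|^2P(n+1).$$

Let $X=\{x_1,\ldots,x_s\}$ be $\e$-separated, $1\le s\le r$. By b), the sets
$S(x_j)$ are pairwise disjoint. Denote their union by $S$, and divide
$S\sm\{0\}$ into at most $kr$ blocks as in a). Following Gale \cite{Ga}, we
multiply together the factors $(t-i)^2$ for the blocks $\{i\}$, the factors
$(t-i)(t-i-1)$ for the blocks $\{i,i+1\}$, and the factor $t$ if $0\in S$. By a)
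and c), the product $P_0$ has degree at most $N$. It vanishes on $S$ and is
positive at the other points of $\{0,\ldots,n+1\}$. Normalize it so that
$P_0(n+1)=1$.

The set $S$ has at most $N$ elements. So the Lagrange polynomial $P_1$ defined by
$$P_1(n+1)=0,\qquad P_1(i)=|\lambda(x_j)|^2-2\lambda_i(x_j)\quad
\mbox{for } i\in S(x_j),\ j=1,\ldots,s,$$
also has degree at most $N$. Put $P=P_0+\eta P_1$. There are only finitely many
possibilities for $S$ and $P_0$, and the values prescribed for $P_1$ are
bounded. Hence we can choose $\eta$, independently of $X$, so that
$P(i)\ge\eta$ for all $i\in\{0,\ldots,n\}\sm S$.

Take any $x\in M$. By b), $S(x)$ meets at most one of the sets
$S(x_1),\ldots,S(x_s)$. Choose $j$ so that it meets none of them other than
$S(x_j)$. Since $|\lambda(x_j)|\le1$, we have
$$P(i)\ge\eta\bigl(|\lambda(x_j)|^2-2\lambda_i(x_j)\bigr)\qquad
\mbox{for all } i\in S(x),$$
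with equality for $i\in S(x_j)$. Summing with the weights $\lambda_i(x)$, we get
$$f_P(x)\ge\eta\,|\lambda(x)-\lambda(x_j)|^2,$$
with equality if $x=x_j$. As $\lambda$ is injective, $f_P$ is non-negative and
its zero set is $X$. So $X$ is exposed. In particular every single point is
exposed, hence $I$ is injective and is an embedding. \quad $\Box$

\subsection{Proof of Theorem 2.}

Let $P$ be a closed $p$-dimensional submanifold in the interior of $M$, and
$\rho>0$ a small number. The pairs
$$\{\exp_x v,\ \exp_x(-v)\},\qquad x\in P,\quad v\in T_xM,\quad |v|=\rho,$$
form a closed manifold $C(P)\subset B(M,2)$, which is the projectivization of
$TM|_P$. Over it, $\psi$ is the sum of the trivial and the tautological line
bundles. By the projective bundle formula,
\begin{equation}
\label{pairs}
\langle\bar w_{p+k-1}(\psi),[C(P)]\rangle=\langle\bar w_p(TM),[P]\rangle .
\end{equation}

Write $k$ as a sum of $d(k)$ distinct powers $k_i$ of 2. We have
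$\bar w(T\RP^{k_i})=1+\alpha+\cdots+\alpha^{k_i-1}$, where $\alpha$ generates
the cohomology ring. So the number (\ref{pairs}) equals 1 for the submanifold
$\prod\RP^{k_i-1}\subset\prod\RP^{k_i}$, which has dimension $k-d(k)$.

Let $M$ be the connected sum of $r$ copies of $\prod\RP^{k_i}$, formed away from
these submanifolds. Take one pair from each of the $r$ manifolds $C(P)$ and add
one fixed point. We obtain a cycle of dimension $r(2k-1-d(k))$ in $B(M,2r+1)$,
on which $\bar w(\psi)$ takes the value 1 by the Whitney formula. (Compare
Handel's estimate \cite{Ha} for disjoint unions.) Lemma 3 gives
$\sigma(M,r)\ge(2k+1-d(k))r$. The same cycle exists after a small ball is
removed from $M$.

It remains to gain one more dimension for the closed manifold when $k=2^j\ge2$.
Let $Y\subset B(\RP^k,2)$ be the closed $(2k-1)$-dimensional manifold of
unordered pairs of orthogonal lines in $\R^{k+1}$. We need the classical equality
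\begin{equation}
\label{orth} \langle\bar w_{2k-1}(\psi),[Y]\rangle=1 .
\end{equation}
To see it, represent the two lines by unit vectors $x,y$ and send the pair to
the line spanned by the matrix $xx^T-yy^T$. This identifies $Y$ with the real
projective variety of traceless symmetric matrices of rank at most 2, and $\psi$
with the sum of the trivial and the tautological line bundles. The complex
variety of all symmetric matrices of rank at most 2 is a two-to-one image of
$\CP^k\times\CP^k$. Its degree $\frac12\binom{2k}{k}$ is odd for $k=2^j$. So a
generic real subspace of codimension $2k$ meets it transversally in an odd
number of real points. We may take one equation of this subspace close to the
trace, and then make it equal to the trace by a change of basis in $\R^{k+1}$.
This proves (\ref{orth}).

Take a small ball $D\subset\RP^k$, and let $P\simeq\RP^{k-1}$ be the hyperplane
orthogonal to its center. If a pair in $Y$ has one point near $D$, then its other
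point is near $P$. So, after a small deformation of $Y$, the pairs meeting $D$
are exactly the pairs $\{x,y\}$ with $x\in D$ and $y\in P$.

Choose disjoint closed balls $D_0,\ldots,D_{r-1}$ inside $D$. We obtain $M$ from
$\RP^k$ by replacing each $D_i$ by a manifold $U_i$ with the same boundary. Here
$U_0$ is another ball, and for $i\ge1$ the manifold $U_i$ is a closed tubular
neighborhood of a hyperplane $P_i$ in a new copy of $\RP^k$. Let $C_0$ be the
center of $U_0$, and put $C_i=C(P_i)$ for $i\ge1$. Below, a product of chains in
configuration spaces means the chain formed by the unions of their
configurations.

\medskip
{\sc Proposition 1.} {\it The cycle $\partial U_i\times C_i$ is the boundary of
a chain $K_i$ of configurations in $U_i$.}
\medskip

{\it Proof.} For $i=0$ this cycle is a sphere which covers twice the deformation
retract $\RP^{k-1}$ of $B(U_0,2)$, so it is zero modulo 2.

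For $i\ge1$, remove from $U_i\times C_i$ the triples whose first point is at
distance less than $2\rho$ from the center of the pair. What remains is a bordism
in $B(U_i,3)$ from our cycle to the cycle of triples $\exp_x\{v,-v,v'\}$, where
$x\in P_i$, $|v|=\rho$ and $|v'|=2\rho$. The latter cycle has dimension $3k-3$.
It comes from the bundle over $P_i$ whose fibre at $x$ consists of all triples in
the open ball of radius $3\rho$ in $T_xM$. This fibre is homeomorphic to
$B(\R^k,3)$, which has no homology modulo 2 above dimension $k-1$, see
\cite{Co}. So the total space has none above dimension $2k-2<3k-3$, and the
cycle is a boundary. \quad $\Box$
\medskip

Let $Y'$ be obtained from $Y$ by removing the sets $\mathrm{int}\,D_i\times P$.
By Proposition 1,
$$Z=Y'\times\prod_l C_l\ +\ \sum_i K_i\times P\times\prod_{l\ne i}C_l$$
is a cycle in $B(M,2r+1)$. Its dimension is $2k-1+(r-1)(2k-2)=2r(k-1)+1$.

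To evaluate $\bar w(\psi)$ on $Z$, attach the balls $D_i$ back to $M$ along the
spheres $\partial U_i$. The bundle $\psi$ is defined over the configuration space
of the resulting complex too, and there
$$Z=Y\times\prod_l C_l\ +\
\sum_i(K_i+D_i\times C_i)\times P\times\prod_{l\ne i}C_l .$$
Every summand here is a product of cycles. On the first one $\bar w(\psi)$ takes
the value 1, by (\ref{pairs}) and (\ref{orth}). On the others it takes the value
0, because the factor $P$ has positive dimension and contributes a trivial line
bundle to $\psi$. Lemma 3 now gives
$$\sigma(M,r)\ge2r+2r(k-1)+1=2kr+1.$$
Together with Theorem 1, this proves Theorem 2. \quad $\Box$

\subsection{Proof of Theorem 3.}

We apply Lemma 4, with $a=r-1$ and $k\ge2a-1$. Let $x_1,\ldots,x_a$ be the
classes of the line bundles into which $L$ splits over the flag manifold. Each
of them is a subbundle of $\R^k$, so $x_i^k=0$. Since $k=2^j$, this gives
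$w(L)^k=1$. By the splitting principle,
$$w(S^2L)=w(\Lambda^2L),\qquad w(S^3L)=w(L)^a\,w(\Lambda^3L),$$
$$w(L\otimes L^\perp)=w(L)^k\,\bar w(L\otimes L)=\bar w(\Lambda^2L)^2 .$$
Therefore
\begin{equation}
\label{cls} \bar w(E)\,w(\Lambda^3L)=\bar w(L)^a\,w(\Lambda^2L).
\end{equation}

{\sc Proposition 2.} {\it If $k\ge2a-1$, then the class
$\bar w(L)^a\,w(\Lambda^2L)$ takes the value 1 on $[G]$.}
\medskip

{\it Proof.} The value of a symmetric function $F(x_1,\ldots,x_a)$ on $[G]$ is
the coefficient of $\prod x_i^{k-i}$ in $F\prod_{i<l}(x_i+x_l)$. (For Schur
functions this is the standard description of the top Schubert class.) Put
$z_i=x_i(1+x_i)$. Then $(x_i+x_l)(1+x_i+x_l)=z_i+z_l$. So for our class the
product in question equals
$$\prod_i(1+x_i)^{-a}\prod_{i<l}(z_i+z_l)=
\det\bigl(x_i^{\,l-1}(1+x_i)^{l-1-a}\bigr)_{i,l=1}^a .$$
We take the coefficient of $x_i^{k-i}$ in the $i$th row. Since $k-i-l+1\ge0$,
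the result is, modulo 2, the determinant of the numbers
$$\binom{k+a+1-i-2l}{a-l},\qquad i,l=1,\ldots,a.$$
The $l$th column is a polynomial in $i$ of degree $a-l$, whose difference of
order $a-l$ equals $\pm1$. Taking successive differences of rows, we see that the
determinant is $\pm1$. \quad $\Box$
\medskip

We have $\dim G=a(k-a)$ and $\mathrm{rank}\,\Lambda^3L=\binom a3$. Hence
(\ref{cls}) and Proposition 2 imply that $\bar w_l(E)\ne0$ for some
$l\ge a(k-a)-\binom a3$. By Lemma 4,
$$\Delta(M,r)\ge k+1+\binom{a+1}2+2a(k-a)+\binom{a+2}3-\binom a3 .$$
Since $\binom{a+2}3-\binom a3=a^2$, the right side equals
$(2a+1)k+1-\binom a2$, which is (\ref{stab}). \quad $\Box$

\medskip
{\sc Remark.} For $r\ge2$ no embedding is stably $r$-neighborly in the
$C^2$-topology. Indeed, a $C^2$-small perturbation makes it quadratic near a
point. A short segment then goes to a plane curve, and Radon's argument from
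Lemma 3 applies.

In the $C^\infty$-topology stable embeddings do exist, for example that of a
closed ball by all monomials of degree at most $2r$. A perturbation replaces each
polynomial $P$ of this degree by $P+TP$, where $T$ is a small linear operator
with values in $C^{2r}$. Let $\mathcal K$ be the Kergin interpolation operator
with double nodes $x_1,\ldots,x_r$. It is bounded uniformly in the nodes, and
$|g-\mathcal Kg|\le\mathrm{const}\,\|g\|_{C^{2r}}\prod|x-x_i|^2$, see \cite{Mi}.
So the equation $P+\mathcal KTP=\prod|x-x_i|^2$ can be solved for $P$, and
$P+TP$ then exposes the nodes.

\subsection{Proof of Theorem 4.}

We estimate the number of equations of a variety by the homology of its
complement, as in \cite{BS}. Let $F:\Omega\to\C^N$ be our map, where the ball
$\Omega$ is centered at 0. We may assume that $m\ge2$. The set
$$W=\Bigl\{(z,c)\in\Omega^m\times\C^m:\ \sum z_i=0\Bigr\}$$
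is a convex domain of complex dimension $q=n(m-1)+m$. Let $A\subset W$ consist of
the points such that, in each group of coinciding $z_i$, the numbers $c_i$ add up
to zero.

By $m$-regularity, $A$ is the zero set of the holomorphic map
$\sum c_iF(z_i)$. So $W\sm A$ is a union of $N$ open sets, all of whose
intersections are Stein manifolds. A Stein manifold of dimension $q$ has no
homology above dimension $q$, see \cite{AF}. By the Mayer--Vietoris sequence,
$W\sm A$ has none above dimension $q+N-1$.

Stratify $A$ by the partition of the indices into groups of coinciding points. A
stratum with $b$ groups is the product of $\C^{m-b}$ and a manifold of real
dimension $2n(b-1)$. This manifold is homotopy equivalent to the space of ordered
$b$-tuples of distinct points in $\R^{2n}$, whose highest non-zero homology group
has dimension $(2n-1)(b-1)$, see \cite{Co}. By Poincar\'e duality, the lowest
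non-zero compactly supported cohomology group of the stratum has dimension
$$2(m-b)+(b-1)=2m-b-1.$$
This equals $m-1$ for the stratum with $b=m$, which is open in $A$, and is at
least $m$ for all other strata. Therefore $H_c^{m-1}(A)\neq0$. By Alexander
duality $H_{2q-m}(W\sm A)\neq0$. Thus $2q-m\le q+N-1$, that is,
$N\ge n(m-1)+1$. \quad $\Box$

\medskip
{\sc Remark.} For $\eta=0$, formula (\ref{emb}) maps $M$ to a cyclic polytope in
$\R^N$. The polynomial $P_0$ shows that any $r$ points, separated or not, then
lie in a common proper face, which meets $M$ only within distance $\e$ of these
points. The question left open is whether one topological embedding into
$\R^{2kr+1}$ can serve for all $\e$ at once.

\begin{thebibliography}{99}

\bibitem{AF} A.~Andreotti, T.~Frankel, {\it The Lefschetz theorem on hyperplane
sections}, Ann. of Math. 69 (1959), 713--717.

\bibitem{BCLZ} P.~V.~M.~Blagojevi\'c, F.~R.~Cohen, W.~L\"uck, G.~M.~Ziegler,
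{\it On complex highly regular embeddings and the extended Vassiliev
conjecture}, Int. Math. Res. Not. 2016, no.~20, 6151--6199.

\bibitem{BS} W.~Bruns, R.~Schw\"anzl, {\it The number of equations defining a
determinantal variety}, Bull. London Math. Soc. 22 (1990), 439--445.

\bibitem{BJJM} J.~Buczy\'nski, T.~Januszkiewicz, J.~Jelisiejew, M.~Micha{\l}ek,
{\it Constructions of $k$-regular maps using finite local schemes}, J. Eur.
Math. Soc. 21 (2019), 1775--1808.

\bibitem{Ch} M.~E.~Chisholm, {\it $k$-regular mappings of $2^n$-dimensional
Euclidean space}, Proc. Amer. Math. Soc. 74 (1979), 187--190.

\bibitem{Co} F.~R.~Cohen, {\it The homology of $\mathcal C_{n+1}$-spaces,
$n\ge0$}, in: Lecture Notes in Math. 533, Springer, 1976, 207--351.

\bibitem{CH} F.~R.~Cohen, D.~Handel, {\it $k$-regular embeddings of the plane},
Proc. Amer. Math. Soc. 72 (1978), 201--204.

\bibitem{Ga} D.~Gale, {\it Neighborly and cyclic polytopes}, Proc. Sympos. Pure
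Math. 7 (1963), 225--232.

\bibitem{GMR} D.~Gillman, S.~Matveev, D.~Rolfsen, {\it Collapsing and
reconstruction of manifolds}, Contemp. Math. 164 (1994), 35--39.

\bibitem{Ha} D.~Handel, {\it $2k$-regular maps on smooth manifolds}, Proc. Amer.
Math. Soc. 124 (1996), 1609--1613.

\bibitem{KW} G.~Kalai, A.~Wigderson, {\it Neighborly embedded manifolds},
Discrete Comput. Geom. 40 (2008), 319--324.

\bibitem{LR} B.~Leroux, L.~Rademacher, {\it Algebraic $k$-sets and generally
neighborly embeddings}, arXiv:1912.03875.

\bibitem{Mi} C.~A.~Micchelli, {\it A constructive approach to Kergin
interpolation in $\R^k$}, Rocky Mountain J. Math. 10 (1980), 485--497.

\bibitem{MS} J.~Milnor, J.~Stasheff, {\it Characteristic classes}, Princeton
Univ. Press, 1974.

\bibitem{Mu} J.~R.~Munkres, {\it Elementary differential topology}, Princeton
Univ. Press, 1966.

\bibitem{V} V.~A.~Vassiliev, {\it On $r$-neighbourly submanifolds in $\R^N$},
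Topol. Methods Nonlinear Anal. 11 (1998), 273--281; arXiv:1407.7240.

\end{thebibliography}

\end{document}
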